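\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\DF}{\mathcal{DF}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Asso}{Asso}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Cone}{Cone}
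\DeclareMathOperator{\DCamb}{DCamb}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Generalized associahedra of affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading and Speyer modeled the exchange graph of an acyclic exchange matrix of affine type by the doubled Cambrian framework.
We prove that this graph is the graph of a simple, locally finite convex polyhedron, which is periodic under the Coxeter element.
The bounded faces of the polyhedron project to a tiling of a slab by generalized associahedra of finite type.
For connected acyclic diagrams, the doubled Cambrian graph is realized by such a polyhedron, with or without periodicity, only in finite type, affine type and rank two.
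We also give a convex realization, in general not locally finite, of the exchange graph of every skew-symmetrizable matrix.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}

The exchange graph of a cluster algebra of finite type is the graph of a simple polytope, the generalized associahedron of Chapoton, Fomin and Zelevinsky~\cite{CFZ}.
Hohlweg, Lange and Thomas~\cite{HLT} realized this polytope with a Cambrian fan as its normal fan.
Reading and Speyer~\cite{RS} carried the Cambrian model over to affine type.
Their main theorem says that, for an acyclic $n\times n$ exchange matrix $B$ of affine type, the doubled Cambrian framework $(\DCamb_c,\DC_c)$ is complete, exact, well-connected, polyhedral and simply connected.
Thus $\DCamb_c$ shares several properties with the graph of a simple polytope: it is $n$-regular, its faces are connected, and its polygons generate its fundamental group.

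In this paper we show that $\DCamb_c$ really is the graph of a convex polyhedron.
Two small cases show what the polyhedron looks like.
In type $\widetilde A_1$ the exchange graph is a two-way infinite path, and so is the boundary of the polygon defined by $z+jx+j^2\ge0$ for $j\in\ZZ$.
In type $\widetilde A_2$ there is again a sequence of cluster variables indexed by $\ZZ$, and there are two more, each lying in infinitely many clusters.
For $h>\frac12$, the exchange graph is the graph of the polyhedron
\begin{equation}\label{A2 eq}
\bigl\{(x,y,z)\ :\ z+jx+(-1)^jy+j^2\ge0\text{ for all }j\in\ZZ,\quad -h\le y\le h\bigr\}.
\end{equation}
The two extra variables give two vertical facets.
Seen from below, the other facets tile the strip $|y|\le h$ by two rows of pentagons.

We now state the results.
A polyhedron is \newword{locally finite} if it is defined by affine inequalities whose hyperplanes form a locally finite family in the ambient vector space.
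We write $c$ for the Coxeter element associated to $B$ and $\DF_c$ for the doubled Cambrian fan.

\begin{theorem}\label{main}
Let $B$ be acyclic, with Cartan companion of affine type.
There is a simple, locally finite, $n$-dimensional convex polyhedron $\Asso_c$ whose poset of nonempty faces is anti-isomorphic to the poset of cones of $\DF_c$.
In particular, its graph is $\DCamb_c$.
It is invariant under an affine transformation whose linear part is dual to $c$ and which has finitely many orbits on faces.
\end{theorem}

The inequalities are written down in Section~\ref{ineq sec}.
They are explicit except for one parameter, which has to be sufficiently large.
The theorem applies to the exchange graph of every matrix mutation-equivalent to such a $B$.
It has the following consequence, in which well-connectedness and simple connectivity become statements about a convex set.

\begin{cor}\label{tiling}
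Under the same hypotheses, $\DCamb_c$ is the graph of a face-to-face tiling of a slab $\RR\times Q$, where $Q$ is a polytope of dimension $n-2$.
The tiling is invariant under a translation along $\RR$.
Its tiles are convex polytopes, combinatorially equivalent to the generalized associahedra of the maximal proper standard parabolic subgroups.
\end{cor}

The graph $\DCamb_c$ is defined for every acyclic $B$.
The next theorem determines the exact range both of the main theorem of~\cite{RS} and of its convex form.

\begin{theorem}\label{converse}
Let $B$ be acyclic with connected diagram. The following are equivalent.
\begin{enumerate}
\item $\DCamb_c$ is the graph of a simple, locally finite, $n$-dimensional convex polyhedron with no unbounded edges.
\item $(\DCamb_c,\DC_c)$ is complete.
\item $\Cart(B)$ is of finite or affine type, or $n=2$.
\end{enumerate}
\end{theorem}

If one gives up local finiteness, then the exchange graph has a convex realization with no hypothesis on $B$.
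Regard each cluster variable $x$ of the principal-coefficients cluster algebra $\A_\bullet(B)$ as a function of the initial cluster, with the frozen variables set to $1$.
Write $\one=(1,\ldots,1)$.

\begin{theorem}\label{general}
For any skew-symmetrizable $B$, let
\[K(B)=\bigl\{y\in\RR^n\ :\ \nabla x(\one)\cdot y\le x(\one)\log x(\one)\text{ for every cluster variable }x\bigr\}.\]
Each inequality defines a facet of $K(B)$.
The $n$ facets indexed by a cluster meet in a simple vertex, at which all the other inequalities are strict.
This identifies the exchange graph of $\A_\bullet(B)$ with a connected component of the graph of $K(B)$.
\end{theorem}

For some non-acyclic $B$, no locally finite realization exists (Remark~\ref{obstruction}).
For acyclic $B$ of indefinite type and rank at least $3$, we do not know in general whether the whole exchange graph has a locally finite realization.

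Our construction owes much to work in finite type, where the $\mathbf g$-vector fan of every initial seed is polytopal~\cite{HPS}.
The infinite family of inequalities that we use is modeled on the inhomogeneous mesh relations of~\cite{ABHY,BM}.
Lemma~\ref{slack} is a version of the known link between $\mathbf g$-vector cones and Newton polytopes of modules~\cite{BKT,Fei,AHIKM}.
The use of a category of sheaves to describe clusters comes from~\cite{BKL}; for simplices spanned by tilting bundles, see also~\cite{Tom}.
In affine type, Reading and Stella~\cite{RSt} completed the $\mathbf g$-vector fan by adding an imaginary ray, and Yan and Zhu~\cite[Theorem~A.1]{YZ} proved that the cluster complex is contractible.
Cones spanned by logarithmic derivatives, like the normal cones in Theorem~\ref{general}, are related to the cluster earthquake maps of~\cite{AIK}.

The finite-type methods meet two obstacles in affine type.
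First, $\DF_c$ cannot be the normal fan of a locally finite polyhedron: its support is dense~\cite[Corollary~4.9]{RS}, which would force the polyhedron to be bounded.
So the facet normals have to change.
Second, the sum of Newton polytopes that gives a periodic answer diverges at the cluster variables lying in infinitely many clusters.
The main new step is to remove this divergence by projecting the corresponding normals along the imaginary root.

Section~\ref{background sec} collects background.
Section~\ref{general sec} contains the arguments that do not concern affine type, namely the proof of Theorem~\ref{general} and the reduction of Theorem~\ref{converse} to Theorem~\ref{main}.
Theorem~\ref{main} and Corollary~\ref{tiling} are proved in Section~\ref{affine sec}.

\section{Background}\label{background sec}

\subsection{The doubled Cambrian framework}\label{framework sec}

We follow the conventions of~\cite{RS}.
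Let $B=[b_{ij}]$ be acyclic, indexed so that $b_{ij}\ge0$ for $i<j$, and let $d(1),\ldots,d(n)$ be positive integers with $d(i)b_{ij}=-d(j)b_{ji}$.
The Cartan companion $\Cart(B)$ has diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$.
It defines a root system in a vector space $V$, with simple roots $\Pi=\{\alpha_1,\ldots,\alpha_n\}$, and a Coxeter group $W$ with Coxeter element $c=s_1\cdots s_n$.

The fan $\DF_c$ in $V^*$ is the union of the Cambrian fan $\F_c$ and the antipodal image $-\F_{c^{-1}}$.
The graph $\DCamb_c$ is obtained by gluing the dual graphs of these two fans along their common maximal cones, and $\DC_c$ labels each vertex by the inward normal roots of its cone.
\newword{Complete} means that every vertex lies on $n$ full edges.
We use three facts from~\cite{RS}.

\begin{enumerate}
\item[(R1)] Each maximal cone of $\DF_c$ contains a chamber of the Tits cone or the negative of such a chamber \cite[Theorem~3.14]{RS}.
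\item[(R2)] The two halves of $\DCamb_c$ are connected, and they contain vertices labeled $\Pi$ and $-\Pi$ respectively. Each half satisfies the Reflection condition for $B$ \cite[proof of Theorem~3.30]{RS}. This condition determines the labels at one end of an edge from the labels at the other end.
\item[(R3)] In affine type, $\DCamb_c$ is isomorphic to the exchange graph of $\A_\bullet(B)$, and the labels at a vertex are the $\mathbf c$-vectors of the corresponding seed \cite[Corollary~1.2]{RS}.
\end{enumerate}

\subsection{Clusters and modules}\label{module sec}

Choose a basic hereditary algebra $\Lambda$ over a finite field, as in \cite[Section~2.1]{ST}.
Its simple modules $S_i$ have $\dim\End(S_i)=d(i)$, and $\dim\Ext^1(S_i,S_j)$ is $d(i)b_{ij}$ for $i<j$ and $0$ otherwise.
We identify $V$ with the real Grothendieck group by $[S_i]=\alpha_i$, and we use the same letter for an object and its class.
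Write $P_i$ for the projective cover of $S_i$, and put $P=\bigoplus_iP_i$.
The Euler form $\br{X,Y}=\sum_k(-1)^k\dim\Hom(X,Y[k])$ is nondegenerate.
The Auslander--Reiten translation $\tau$ of the bounded derived category acts on $V$ as $c$, and
\begin{equation}\label{serre}
\Hom(X,Y[1])\cong\Hom(Y,\tau X)^*.
\end{equation}

A module is \newword{rigid} if it has no self-extensions.
An indecomposable rigid module is determined by its class, which is a positive real root, and its endomorphism ring is a division ring.
Let $\cS$ consist of these modules and the objects $P_i[1]$.
Call $X,Y\in\cS$ \newword{compatible} if $\Hom(X,Y[1])=0=\Hom(Y,X[1])$, and call a maximal set of pairwise compatible objects a \newword{cluster}.
For a cluster $C$, let $\Cone(C)\subseteq V^*$ be spanned by the functionals $-\br{T,\cdot}$ for $T\in C$.

\begin{theorem}[\cite{Hubery,ST}]\label{clusters}
Every cluster has $n$ elements, whose classes are a basis of $V$.
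Each $(n-1)$-element subset of a cluster lies in exactly two clusters, and the resulting $n$-regular graph $G$ on clusters is connected.
Labeling each cluster $C$ by the inward normal roots of $\Cone(C)$ gives a complete reflection framework, whose label sets are the sets of $\mathbf c$-vectors of the seeds of $\A_\bullet(B)$.
\end{theorem}

In~\cite{ST}, the labels are the classes of an exceptional sequence, and the cluster is the shifted dual exceptional sequence.
The two sets of classes are therefore dual bases for $-\br{\cdot,\cdot}$, up to positive scalars, which gives the form stated above.
The clusters $\{P_i[1]\}$ and $\{P_i\}$ have labels $\Pi$ and $-\Pi$.

\subsection{Polyhedra}\label{poly sec}

Vertices, edges and facets of an $n$-dimensional closed convex set $K$ are its faces of dimensions $0$, $1$ and $n-1$.
The \newword{graph} of $K$ consists of its vertices and bounded edges.
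A vertex is \newword{simple} if, near that vertex, $K$ coincides with a simplicial cone.
Both of our constructions are verified by the following elementary criterion.

\begin{lemma}\label{recognize}
Let $(X_N)_{N\in\cX}$ be affine functions on an $n$-dimensional real vector space, and let $K$ be the set where all of them are nonnegative.
Suppose we are given a nonempty family of $n$-element subsets of $\cX$, called clusters, with these properties.
\begin{enumerate}
\item[(a)] For each cluster $C$ and $T\in C$, there is a cluster $C_T$ with $C\cap C_T=C\setminus\{T\}$.
\item[(b)] For each cluster $C$, there is a point $\xi_C$ with $X_N(\xi_C)=0$ for $N\in C$ and $X_N(\xi_C)>0$ for $N\notin C$.
\end{enumerate}
Then each $\xi_C$ is a simple vertex of $K$, whose edges are the $n$ segments $[\xi_C,\xi_{C_T}]$.
If moreover the hyperplanes $X_N=0$ form a locally finite family, then $K$ has no other vertices.
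In that case, the map $F\mapsto\{\xi\in K:X_N(\xi)=0\text{ for all }N\in F\}$ is an anti-isomorphism from the poset of subsets of clusters to the poset of nonempty faces of $K$.
\end{lemma}

\begin{proof}
By (b), the matrix $[X_T(\xi_{C_{T'}})]_{T,T'\in C}$ is diagonal with positive diagonal entries.
So the functions $X_T$, for $T\in C$, are affine coordinates with origin $\xi_C$, and $\xi_{C_T}$ lies on the positive $T$-axis.
The set $K$ lies in the nonnegative orthant and contains the simplex spanned by $\xi_C$ and the points $\xi_{C_T}$.
Hence $K$ coincides with the orthant near $\xi_C$.
If $T^*$ is the element of $C_T\setminus C$, then $X_{T^*}$ is positive at $\xi_C$ and zero at $\xi_{C_T}$.
So the edge along the $T$-axis ends at $\xi_{C_T}$.

Now assume local finiteness, and let $w$ be a vertex of $K$.
The sum $f$ of the functions $X_N$ vanishing at $w$ is minimized on $K$ only at $w$.
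The sublevel sets of $f$ in $K$ are therefore compact, and each contains finitely many of the points $\xi_C$.
If $\xi_C\neq w$, then $f$ decreases from $\xi_C$ toward $w$, and hence along one of the edges at $\xi_C$.
Repeating this step, we reach $w$ through points of the form $\xi_{C'}$.
So $w$ is one of these points.

Since $K$ has a vertex, it contains no line, and thus every nonempty face contains a vertex $\xi_C$.
The faces through $\xi_C$ correspond to the subsets $F$ of $C$.
Each such $F$ is recovered from its face as the set of $N$ for which $X_N$ vanishes on the face.
\end{proof}

\begin{remark}\label{obstruction}
Suppose that the cluster complex of $B$ is realized by a locally finite polyhedron as in Lemma~\ref{recognize}.
Order the vertices by a generic linear function whose sublevel sets on the polyhedron are compact.
The highest vertex of a closed walk can be removed, either by canceling a backtrack or by pushing the walk across a bounded $2$-face.
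So rank-two cycles generate the fundamental group of the exchange graph, as in \cite[Lemma~2.2]{FZ2}.
This conclusion fails for the torus with two punctures; see \cite[Remark~9.19]{FST} and~\cite{KY}.
Thus Theorem~\ref{general} cannot be made locally finite for all $B$.
\end{remark}

\section{Beyond affine type}\label{general sec}

\subsection{A convex set for every exchange matrix}

In this subsection, $B$ is arbitrary and clusters are clusters of $\A_\bullet(B)$.
Each cluster variable is a Laurent polynomial in each cluster, with coefficients that are polynomials in the frozen variables \cite[Proposition~11.2]{FZ2}.
The integer coefficients that occur are nonnegative~\cite{GHKK}.
A seed is determined by its cluster~\cite{GSV}.
We also need the following standard fact, for which we include a proof.

\begin{lemma}\label{monomial}
If a cluster variable $x$ is a Laurent monomial in a cluster $C$ and the frozen variables, then $x\in C$.
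\end{lemma}

\begin{proof}
We first observe that the exponents in any such expression are nonnegative.
For frozen variables this was just recalled.
Suppose $u\in C$ has a negative exponent.
The extended exchange matrix has rank $n$ at every seed, so the exchange polynomial of $u$ has two distinct terms.
After mutation at $u$, a negative power of this polynomial remains in $x$, contradicting the Laurent phenomenon.

Now let $C'$ be a cluster containing $x$, and work in the Laurent polynomial ring in $C'$ and the frozen variables.
Each $u\in C$ occurring in $x$ divides the unit $x$, so $u$ is a Laurent monomial in this ring.
It is nonconstant, and its exponents are nonnegative by the first paragraph.
The variable $x$ is thus a product of nonconstant monomials with nonnegative exponents, so there is only one factor.
That factor is not frozen, so it belongs to $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
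For a cluster variable $x$, write $\lambda_x$ for the differential of $\log x$ at $\one$, and put $X_x(y)=\log x(\one)-\lambda_x(y)$.
Then $K(B)$ is the set where all the $X_x$ are nonnegative.
Condition (a) of Lemma~\ref{recognize} holds by mutation.
We check condition (b).

Let $C=\{u_1,\ldots,u_n\}$ be a cluster.
The map $(u_1,\ldots,u_n)$ is a diffeomorphism of $\RR_{>0}^n$, being a composition of mutations.
So $\lambda_{u_1},\ldots,\lambda_{u_n}$ are linearly independent, and there is a unique $\xi_C$ with $\lambda_{u_i}(\xi_C)=\log u_i(\one)$ for all $i$.

Expand a cluster variable as $x=\sum_ma_mu^m$, with the frozen variables set to $1$, so that the $a_m$ are positive integers.
The numbers $p_m=a_mu^m(\one)/x(\one)$ are positive and sum to $1$.
Differentiation gives $\lambda_x=\sum_mp_m\sum_im_i\lambda_{u_i}$, and hence $\lambda_x(\xi_C)=\sum_mp_m\log u^m(\one)$.
Therefore
\[X_x(\xi_C)=\sum_mp_m\log\frac{x(\one)}{u^m(\one)}=\sum_mp_m\log\frac{a_m}{p_m}.\]
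Every term is nonnegative.
The sum vanishes exactly when the expansion has a single term and its coefficient is $1$.
By positivity, this means that $x$ is a Laurent monomial even before the frozen variables are specialized.
By Lemma~\ref{monomial}, this happens exactly when $x\in C$.
The theorem now follows from the first conclusion of Lemma~\ref{recognize}.
\end{proof}

\subsection{The range of the doubled Cambrian framework}

We return to acyclic $B$.

\begin{proof}[Proof of Theorem~\ref{converse}, given Theorem~\ref{main}]
The graph of a polyhedron as in (1) is $n$-regular, so (1) implies (2).

Assume (3).
In finite type, $\DF_c$ equals $\F_c$ \cite[Remark~3.27]{RS}, and (1) holds by~\cite{HLT}.
In affine type, it holds by Theorem~\ref{main}.
In the remaining cases with $n=2$, the graph $\DCamb_c$ is a two-way infinite path \cite[Remark~3.33]{RS}, and the polygon from the introduction realizes it.

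Finally, suppose that (3) fails.
By (R2), Theorem~\ref{clusters} and induction along paths, every label set of $\DCamb_c$ is a label set of $G$, and $\DCamb_c$ is a subgraph of $G$.
Since $G$ is connected and $n$-regular, (2) will fail if this subgraph is proper.

The algebra $\Lambda$ is connected and wild, with at least three simple modules.
By a theorem of Ringel~\cite{Ringel}, it has a regular tilting module, that is, a cluster $C$ consisting of regular modules.
Let $x=-\sum_{T\in C}a_T\br{T,\cdot}$, with all $a_T>0$, be an interior point of $\Cone(C)$.
If $M$ is indecomposable preprojective, then $\Hom(T,M)=0$ for all $T\in C$.
The numbers $\br{T,M}$ are not all zero, since $C$ is a basis, so $x(M)>0$.
If $M$ is indecomposable preinjective, then $\Ext^1(T,M)=0$ for all $T\in C$, and in the same way $x(M)<0$.
Thus $x$ takes each sign on infinitely many positive roots.
A point of the Tits cone is negative on only finitely many positive roots, so neither $x$ nor $-x$ is in the Tits cone.
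By (R1), $\Cone(C)$ is not a cone of $\DF_c$.
\end{proof}

\section{Affine type}\label{affine sec}

From now on, $B$ is acyclic and $\Cart(B)$ is of affine type.
By (R3) and Theorem~\ref{clusters}, the maximal cones of $\DF_c$ are the cones $\Cone(C)$.
So the poset of cones of $\DF_c$ is the poset of subsets of clusters.
We first move the clusters into a category on which $\tau$ is invertible.
Then we write down the inequalities and check the hypotheses of Lemma~\ref{recognize}.

\subsection{A periodic model for clusters}\label{periodic sec}

Let $\delta$ be the shortest positive imaginary root.
We use the following classical facts about the tame algebra $\Lambda$; see~\cite{DR}.

\begin{enumerate}
\item[(A1)] The objects $\tau^{-k}P_i$ with $k\in\ZZ$ are pairwise nonisomorphic. Those with $k\ge0$ are the indecomposable preprojective modules. Those with $k<0$ are the objects $I[-1]$ with $I$ indecomposable preinjective. The remaining indecomposable modules are regular; they are permuted by $\tau$, and finitely many of them are rigid.
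\item[(A2)] There are no nonzero maps from regular to preprojective modules, or from preinjective to regular or preprojective modules.
\item[(A3)] The vectors of $V$ fixed by $\tau$ are the multiples of $\delta$. The functional $\rk(x)=\br{x,\delta}=-\br{\delta,x}$ is positive on each $\tau^{-k}P_i$ and zero on regular modules.
\item[(A4)] There are an integer $p>0$ and a number $\kappa>0$ such that $\tau^{-p}x=x+\kappa\rk(x)\delta$ for all $x\in V$.
\end{enumerate}

Let $\cV$ be the set of objects $\tau^{-k}P_i$, and define the \newword{level} by $\lev(\tau^{-k}P_i)=k$.
The classes of these objects are the roots $c^{-k}s_n\cdots s_{i+1}\alpha_i$.
Let $\cR$ be the finite set of indecomposable rigid regular modules, and put $\cX=\cV\cup\cR$.

Let $\cH$ consist of the direct sums of objects of $\cV$ and regular modules.
This is the heart obtained by tilting at the torsion class of preinjective modules~\cite{HRS}, so it is an abelian category.
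The functor $\tau$ is an autoequivalence of $\cH$.
By \eqref{serre}, $\Hom(X,Y[k])$ vanishes for $X,Y\in\cH$ unless $k$ is $0$ or $1$.
In particular, $\Ext^1(X,\cdot)$ is right exact on $\cH$.
Writing $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, we have
\[\br{X,Y}=\hom(X,Y)-\ext(X,Y),\qquad\ext(X,Y)=\hom(Y,\tau X).\]
For $N,M\in\cV$ and $R$ regular, (A1) and (A2) give
\begin{equation}\label{vanish}
\begin{gathered}
\hom(R,N)=0=\ext(N,R),\\
\hom(N,M)=0\ \text{ if }\lev M<\lev N,\qquad\ext(N,M)=0\ \text{ if }\lev M\ge\lev N.
\end{gathered}
\end{equation}

Applying $\tau[-1]$ to the preinjective modules and to the objects $P_i[1]$ gives a bijection from $\cS$ to $\cX$.
It preserves isomorphism classes in the cluster category~\cite{BMRRT}.
For $X$ and $Y$ both in $\cS$, or both in $\cX$, their extension group in the cluster category is $\Hom(X,Y[1])\oplus\Hom(Y,X[1])^*$.
So the bijection preserves compatibility, and we now regard clusters as subsets of $\cX$.
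We also write $C$ for the direct sum of the objects in a cluster $C$.
The functor $\tau$ permutes the clusters, and a suitable power of $\tau^{-1}$ turns any given cluster into a cluster of modules.
Hence the classes in a cluster are still a basis of $V$.

\begin{lemma}\label{far}
Every cluster meets $\cV$.
If $T\in\cV$, then $\br{T,N}>0>\br{N,T}$ for all $N\in\cV$ of sufficiently large level, and $T$ lies in finitely many clusters.
There are finitely many $\tau$-orbits of clusters.
\end{lemma}

\begin{proof}
A cluster is a basis and $\rk$ vanishes on $\cR$, which proves the first statement.
By (A3) and (A4),
\begin{align*}
\br{T,\tau^{-kp}N}&=\br{T,N}+k\kappa\rk(N)\rk(T),\\
\br{\tau^{-kp}N,T}&=\br{N,T}-k\kappa\rk(N)\rk(T).
\end{align*}
Since $\cV$ is a finite union of $\tau^p$-orbits, this gives the inequalities.
It also shows that $T$ is incompatible with every $N\in\cV$ whose level is large in absolute value.
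As $\cR$ is finite, $T$ lies in finitely many clusters.
Each $\tau$-orbit of clusters has a member containing some $P_i$, and the last statement follows.
\end{proof}

\subsection{The inequalities}\label{ineq sec}

For $N\in\cV$, define
\begin{equation}\label{q def}
q(N)=\sum_{\lev M<0}\hom(N,M)+\sum_{\lev M\ge0}\ext(N,M),
\end{equation}
where $M$ runs over $\cV$.
By \eqref{vanish}, both sums are finite and $q(P_i)=0$.
Shifting the index of summation gives
\begin{equation}\label{q rec}
q(\tau N)=q(N)+\br{N,P}.
\end{equation}
Thus $q$ can be computed from the root system alone.

The second sum in \eqref{q def} diverges if $N$ is regular, so we treat $\cR$ differently.
Let $V_0$ be the kernel of $\rk$.
On $V_0$, the map $\tau^p$ is the identity, so (A3) lets us define a linear functional $\deg$ on $V_0$ by
\[\frac1p\sum_{i=0}^{p-1}\tau^ix=\deg(x)\,\delta.\]
For $x\in V_0$, put
\[\bar x=x-\deg(x)\delta,\qquad\rho(x)=\frac1p\sum_{i=0}^{p-1}i\,\br{\tau^i\bar x,P}.\]
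Since $\sum_{i=0}^{p-1}\tau^i\bar x=0$, we have
\begin{equation}\label{rho rec}
\rho(\tau x)=\rho(x)+\br{\bar x,P}.
\end{equation}
Finally, for $N\in\cX$ put $r(N)=\sum_{M\in\cR}\ext(N,M)$.
This function is $\tau$-invariant, and it vanishes on $\cV$.

Fix a real parameter $t$, and define affine functions on $V^*$ by
\begin{equation}\label{X def}
\begin{aligned}
X_N(\xi)&=\xi(N)+q(N)&&\text{for }N\in\cV,\\
X_R(\xi)&=\xi(\bar R)+\rho(R)+r(R)+t\deg(R)&&\text{for }R\in\cR.
\end{aligned}
\end{equation}
The \newword{affine associahedron} $\Asso_c$ is the set where all of these functions are nonnegative, for $t$ sufficiently large.

\begin{example}\label{A2 ex}
Let $n=3$ and $b_{12}=b_{13}=b_{23}=1$, with all $d(i)=1$.
Then $\cV=\{N_j:j\in\ZZ\}$, where $N_0,N_1,N_2$ are $P_3,P_2,P_1$, and where $\tau^{-1}N_j=N_{j+3}$.
The classes satisfy $N_{j+2}=N_j+\delta$, and \eqref{q rec} gives $q(N_j)=\lfloor(j-1)^2/4\rfloor$.
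The two objects of $\cR$ have classes $\alpha_2$ and $\alpha_1+\alpha_3$.
Both have $\deg=\frac12$ and $r=1$, and their values of $\rho$ are $\frac14$ and $-\frac14$.
Write $\xi(N_j)=a+jb+(-1)^je$, and put $(x,y,z)=(4b-2,\,4e-\frac12,\,4a+\frac12)$.
The inequalities become those of \eqref{A2 eq}, with $h=t+2$.
\end{example}

\begin{proposition}\label{symmetry}
For every $t$, the hyperplanes $X_N=0$ form a locally finite family.
The affine bijection $\theta(\xi)=\xi\circ\tau+\br{\cdot,P}$ satisfies $X_N(\theta\xi)=X_{\tau N}(\xi)$ for all $N\in\cX$.
\end{proposition}

\begin{proof}
The identity follows from \eqref{q rec} on $\cV$ and from \eqref{rho rec} on $\cR$.
For $N\in\cV$, equation \eqref{q rec} gives $q(\tau^{-p}N)-q(N)=-\sum_{i=1}^p\br{\tau^{-i}N,P}$.
By (A3) and (A4), replacing $N$ by $\tau^{-kp}N$ increases the right side by $kp\kappa\rk(N)\rk(P)$.
So $q(\tau^{-kp}N)$ is a quadratic polynomial in $k\in\ZZ$ with positive leading coefficient, while $\xi(\tau^{-kp}N)$ is affine in $k$.
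Hence $X_N(\xi)\to\infty$ as $|\lev N|\to\infty$, uniformly for $\xi$ in a bounded set.
\end{proof}

\subsection{The vertices}\label{vertex sec}

The last ingredient needed for Theorem~\ref{main} is the following.

\begin{proposition}\label{vertices}
For all sufficiently large $t$, every cluster $C$ has a point $\xi_C\in V^*$ with $X_N(\xi_C)=0$ for $N\in C$ and $X_N(\xi_C)>0$ for $N\in\cX\setminus C$.
\end{proposition}

We will write the function $N\mapsto X_N(\xi_C)$ as a sum of nonnegative functions that vanish on $C$.
Two lemmas supply the summands.
Fix a cluster $C$.
For $M\in\cH$, let $M_C\subseteq M$ be the image of the evaluation map $C\otimes\Hom(C,M)\to M$.
Every map from $C$ to $M$ factors through $M_C$.
Since $M_C$ is a quotient of a power of $C$, we have $\Ext^1(C,M_C)=0$.
It follows that $\Hom(C,M/M_C)=0$.
For $N\in\cX$, define
\begin{equation}\label{sigma def}
\sigma_M(N)=\hom(N,M)-\br{N,M_C}=\ext(N,M)+\br{N,M/M_C}.
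\end{equation}

\begin{lemma}\label{slack}
Each function $\sigma_M$ is nonnegative on $\cX$ and zero on $C$.
Moreover, for $N\in\cX$:
\begin{enumerate}
\item if $\Ext^1(N,C)\ne0$, then $\sigma_{\tau N}(N)>0$;
\item if $\Ext^1(C,N)\ne0$, then $\sigma_N(N)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[\sigma_M(N)=\bigl(\hom(N,M)-\hom(N,M_C)\bigr)+\ext(N,M_C).\]
Both terms are nonnegative, and both vanish for $N\in C$.

In case (1), take $M=\tau N$.
Then $\Hom(C,M)\neq0$, so $M_C$ is a nonzero subobject of $\tau N$.
Hence $\ext(N,M_C)=\hom(M_C,\tau N)>0$.

In case (2), take $M=N$.
Then $N_C\ne N$, because $\Ext^1(C,N_C)=0$.
So the identity of $N$ does not factor through $N_C$, and the first term is positive.
\end{proof}

The second lemma lets us raise the values on $\cR$ while leaving the values on $\cV$ alone, at the cost of a linear functional that vanishes on $\delta$.
Let $\Gamma\subseteq V_0^*$ be the convex cone generated by the restrictions of the functionals $-\br{\cdot,M}$ with $M\in\cV$.
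For $\varphi\in V_0^*$, let $\tilde\varphi$ be the function on $\cX$ that equals $\varphi$ on $\cR$ and is zero on $\cV$.

\begin{lemma}\label{infinity}
The functional $\deg$ lies in the interior of $\Gamma$.
For each $\varphi\in\Gamma$, there is $\mu\in V^*$ with $\mu(\delta)=0$ such that $\tilde\varphi+\mu$ is nonnegative on $\cX$ and zero on $C$.
\end{lemma}

\begin{proof}
The functionals $-\br{\cdot,M}$ with $0\le\lev M<p$ span $V_0^*$, because the $P_i$ are a basis of $V$.
Their sum takes $x\in V_0$ to
\[-\sum_{i=0}^{p-1}\br{\tau^ix,P}=p\rk(P)\deg(x).\]
A strictly positive combination of a finite spanning set is interior to the cone it generates.
This proves the first statement.

For the second statement, it is enough to treat $\varphi=-\br{\cdot,M}$ with $M\in\cV$.
Put $M^k=\tau^{-kp}M$, and let $U^k=M^k/(M^k)_C$.
By \eqref{vanish} and (A4), we have $\ext(R,M^k)=-\br{R,M^k}=\varphi(R)$ for all $R\in\cR$.
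For each $N\in\cV$, we have $\ext(N,M^k)=0$ once $k$ is large.
So for each fixed $N\in\cX$ and all large $k$,
\[\sigma_{M^k}(N)=\tilde\varphi(N)+\br{N,U^k}.\]
In particular, for large $k$ the functional $\br{\cdot,U^k}$ equals $-\tilde\varphi$ on the basis $C$.
It is therefore a functional $\mu$ independent of $k$.
Letting $k\to\infty$ and applying Lemma~\ref{slack}, we see that $\tilde\varphi+\mu$ is nonnegative on $\cX$ and zero on $C$.

It remains to show that $\mu(\delta)=-\rk(U^k)$ is zero.
Suppose $U^k$ has a direct summand $N\in\cV$.
Then $\Hom(M^k,N)\ne0$, so $\lev N\ge\lev M^k$ by \eqref{vanish}.
Choose $T\in C\cap\cV$.
For large $k$, Lemma~\ref{far} gives $\Hom(T,N)\neq0$, contradicting $\Hom(C,U^k)=0$.
So $U^k$ is regular for large $k$, and $\rk(U^k)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vertices}]
By Proposition~\ref{symmetry}, if $\xi_C$ works for $C$, then $\theta^{-1}\xi_C$ works for $\tau C$.
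There are finitely many orbits of clusters, so it suffices to treat one cluster $C$, allowing the lower bound on $t$ to depend on $C$.

By Lemma~\ref{far}, we can choose $L\ge0$, larger than the level of each object of $C\cap\cV$, such that $\Ext^1(N,C)\neq0$ for every $N\in\cV$ of level $L$.
Define
\[\sigma=\sum_{M\in\cV,\ \lev M<L}\sigma_M+\sum_{M\in\cR}\sigma_M.\]
By \eqref{vanish}, we have $M_C=0$ for all $M\in\cV$ of sufficiently negative level, and the sum is finite at each $N\in\cX$.
Use the first expression in \eqref{sigma def} for the terms with $\lev M<0$, and the second expression for all other terms.
This gives
\[\sigma=q_L+r+\xi_0,\]
where $\xi_0\in V^*$ and
\[q_L(N)=\sum_{\lev M<0}\hom(N,M)+\sum_{0\le\lev M<L}\ext(N,M)\qquad\text{for }N\in\cX.\]
On $\cR$, the function $q_L$ agrees with the linear functional $\psi=-\sum_{0\le\lev M<L}\br{\cdot,M}$.
On $\cV$, we have
\[q(N)-q_L(N)=\sum_{\lev M\ge L}\ext(N,M).\]
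This is zero if $\lev N\le L$.
It is positive if $\lev N>L$, because of the term $M=\tau N$.

Now consider the functional
\[\varphi=\bigl(t-\xi_0(\delta)\bigr)\deg+\rho-\psi\]
on $V_0$.
None of $\xi_0$, $\rho$ and $\psi$ depends on $t$.
So $\varphi\in\Gamma$ for all large $t$, by the first statement of Lemma~\ref{infinity}.
Take $\mu$ as in that lemma, and set $\xi_C=\xi_0+\mu$.
Since $\mu(\delta)=0$, we have $\xi_C(\bar R)=\xi_C(R)-\xi_0(\delta)\deg(R)$.
Substituting into \eqref{X def}, we obtain
\begin{align*}
X_R(\xi_C)&=\sigma(R)+(\tilde\varphi+\mu)(R)&&\text{for }R\in\cR,\\
X_N(\xi_C)&=\sigma(N)+(\tilde\varphi+\mu)(N)+(q-q_L)(N)&&\text{for }N\in\cV.
\end{align*}
Every summand is nonnegative and vanishes on $C$.
We finish by finding a positive summand for each $N\in\cX\setminus C$.

\textbf{Case 1:} $N\in\cV$ and $\lev N>L$.
Then $(q-q_L)(N)>0$.

\textbf{Case 2:} $N\in\cV$ and $\lev N=L$.
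Then $\sigma_{\tau N}$ is a term of $\sigma$, and $\Ext^1(N,C)\ne0$ by the choice of $L$.
So $\sigma(N)>0$ by Lemma~\ref{slack}(1).

\textbf{Case 3:} $N\in\cR$, or $N\in\cV$ and $\lev N<L$.
Then $\sigma_N$ and $\sigma_{\tau N}$ are both terms of $\sigma$.
Since $C$ is a maximal compatible set, $\Ext^1(N,C)$ or $\Ext^1(C,N)$ is nonzero.
So $\sigma(N)>0$ by Lemma~\ref{slack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{recognize} to the functions \eqref{X def}, with $t$ large.
Condition (a) holds by Theorem~\ref{clusters}, condition (b) by Proposition~\ref{vertices}, and local finiteness by Proposition~\ref{symmetry}.
So $\Asso_c$ is a simple, locally finite polyhedron, its edges are bounded, and its nonempty faces correspond anti-isomorphically to the subsets of clusters, that is, to the cones of $\DF_c$.
The map $\theta$ preserves $\Asso_c$, and its linear part is $\xi\mapsto\xi\circ c$.
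It has finitely many orbits on faces by Lemma~\ref{far}.
\end{proof}

\subsection{The tiling}\label{tiling sec}

We conclude by looking at $\Asso_c$ from below.

\begin{proof}[Proof of Corollary~\ref{tiling}]
Let $\pi:V^*\to V_0^*$ be the restriction map, whose kernel is $\RR\cdot\rk$.
The functions $X_R$, for $R\in\cR$, factor through $\pi$.
Let $Z\subseteq V_0^*$ be the set where all of them are nonnegative.
Since $\deg(\bar R)=0$, the set $Z$ is the product of the line $\RR\cdot\deg$ and the polyhedron $Q=\{\eta\in Z:\eta(\delta)=0\}$.

Each $X_N$ with $N\in\cV$ is strictly increasing in the direction $\rk$.
The values $\rk(N)$ form a finite set, and $X_N(\xi)\to\infty$ as $|\lev N|\to\infty$, locally uniformly in $\xi$.
So the fiber of $\Asso_c$ over a point of $Z$ is a half-line, whose endpoint lies on a facet indexed by $\cV$.
These facets therefore project to a locally finite, face-to-face tiling of $Z$.
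Every cluster meets $\cV$, so every vertex lies on one of these facets.
So does every edge, since edges are bounded while a face cut out by a subset of $\cR$ is unbounded.
Thus the graph of the tiling is $\DCamb_c$.

The facet indexed by $\tau^{-k}P_i$ is carried by a power of $\theta$ to the facet indexed by $\tau P_i$, which corresponds to $P_i[1]\in\cS$.
The objects compatible with $P_i[1]$ form the cluster complex of the matrix obtained from $B$ by deleting row and column $i$.
That matrix has Cartan companion of finite type.
So the facet has finitely many vertices and no unbounded edges, and it is a generalized associahedron of the stated type.

Finally, $\theta^p$ acts on $V_0^*$ as translation by $\sum_{i=0}^{p-1}\br{\tau^i(\cdot),P}=-p\rk(P)\deg$.
There are finitely many tiles up to this translation, and each tile is bounded.
Hence $Q$ is bounded.
\end{proof}

The two topological properties in the main theorem of~\cite{RS} can now be read off.
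The descent argument in Lemma~\ref{recognize} shows that every face of $\Asso_c$ has a connected graph, which is well-connectedness.
The complex obtained from $\DCamb_c$ by filling in its rank-two cycles is the $2$-skeleton of a tiling of the convex set $\RR\times Q$, so it is simply connected.

\end{document}
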